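\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
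\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Toroidal factorization algebras with arbitrary fibers]{Toroidal factorization algebras with arbitrary fibers and their reconstruction from vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szczesny, Walters and Williams attach a prefactorization algebra $\cF_{\fg,\pi}$ to a Lie algebra $\fg$ with an invariant form and a holomorphic fibration $\pi:E\to X$ with fiber $F$. For $X=\CC$ and $F$ affine, they identify the vertex algebra of a dense subalgebra. We determine the local operators of $\cF_{\fg,\pi}$ itself, and their operator products, for every complex manifold $F$ and in every dimension of $X$. They form the vacuum module of a graded toroidal algebra built from $H^{0,*}(F)$ and $H^{1,*}(F)$. For $X=\CC$ we also recover factorization envelopes from their vertex algebras. In particular, we prove Bruegmann's conjecture that his factorization algebra of the affine vertex algebra is the Kac--Moody factorization algebra of Costello and Gwilliam, together with its Virasoro and toroidal analogues.
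\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Toroidal Lie algebras are central extensions of current algebras $\fg\otimes\CC[t_0^{\pm1},\dots,t_m^{\pm1}]$. As in the affine case $m=0$, they have vacuum modules which are vertex algebras. Szczesny, Walters and Williams \cite{SWW} found a geometric source for these. They start with a locally trivial holomorphic fibration $\pi:E\to X$ with fiber $F$ and a Lie algebra $\fg$ with an invariant symmetric form, and construct a prefactorization algebra $\cF_{\fg,\pi}$ on $X$. Their main theorem has three restrictions: $X=\CC$, the fiber is a smooth affine variety, and $\cF_{\fg,\pi}$ is replaced by the subalgebra $\cG^{alg}_{\fg,\pi}$ of currents that are algebraic along $F$. It identifies the vertex algebra of this subalgebra with the vacuum module of Kassel's extension \cite{Kassel} of $\fg\otimes\CC[F][t^{\pm1}]$.

Our first goal is to remove the three restrictions. Our second is to pass, when $X=\CC$, from the vertex algebra back to the prefactorization algebra.

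\subsection{Prefactorization algebras and vertex algebras}

Costello and Gwilliam \cite{CG} extract a vertex algebra from the rotation eigenspaces of a suitable holomorphic prefactorization algebra on $\CC$. They obtain the affine vertex algebra from a factorization envelope, and Williams \cite{W} does the same for the Virasoro algebra. Nishinaka \cite{N} extends this to Lie conformal (super)algebras that are free over $\CC[T]$ up to a one-dimensional center. He also removes a countability hypothesis from the extraction theorem. On $\CC^n$, higher current algebras were studied by Faonte, Hennion and Kapranov \cite{FHK}. Gwilliam and Williams \cite{GW} realize them by placing currents on spheres, and also consider compactification along a compact fiber. Griffin \cite{Gr} axiomatizes vertex algebras in which Laurent series are replaced by the cohomology of the punctured $n$-disk.

In the opposite direction, Bruegmann \cite{B} attaches a factorization algebra $\bF V$ on $\CC$ to every $\mathbb Z$-graded vertex algebra $V$. He conjectures that for the affine vertex algebra it agrees with the envelope of Costello and Gwilliam. The September 2026 version of \cite{N} lists this comparison, and its Virasoro analogue, as open.

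\subsection{Arbitrary fibers and arbitrary base dimension}

Near a point of $X$ the fibration is the projection $\CC^n\times F\to\CC^n$. Let $V(\cF_{\fg,\pi})$ be the sum of the cohomologies of the torus weight spaces on a polydisk. Let $\cK$ be the torus-finite part of $H^{0,*}(\CC^n\setminus0)$, so that $\cK=\CC[t^{\pm1}]$ for $n=1$. The groups $H^{0,*}(F)$ and $H^{1,*}(F)$ determine a central extension $\gh$ of $\fg\otimes\cK\otimes H^{0,*}(F)$, with a subalgebra $\gh^+$ of currents regular at $0$. Theorem \ref{main} states that
\begin{equation}\label{intro1}
V(\cF_{\fg,\pi})\;\cong\;\operatorname{Ind}_{\gh^+}^{\gh}\CC
\end{equation}
for all $n$, $F$ and $\fg$, and that the factorization product is given by normally ordered products of currents. For $n=1$ this is an isomorphism of graded vertex algebras. The Dolbeault cohomology of $F$ may be infinite-dimensional or non-Hausdorff. We also treat the completed envelope, whose terms are differential forms on the powers of $E$.

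The action of currents by nested shells follows \cite{CG,W,GW,SWW}. Deriving the normally ordered product directly from the factorization product is an idea used in complex dimension one by Vicedo \cite{Vi}. The difficulties with the K\"unneth formula noted in \cite{SWW} are avoided by contracting each weight space in the base variables alone.

\subsection{Recovering the factorization algebra}

Let $n=1$. Theorem \ref{recon} states that for a class of Lie conformal algebras $\fl$ containing the affine, Virasoro and toroidal ones, the factorization envelope $\cC_\fl$ satisfies
\begin{equation}\label{intro2}
\cC_\fl(U)\;\simeq\;\bF V(\fl)(U)\qquad\text{for every open }U\subset\CC,
\end{equation}
compatibly with all structure maps. This proves Bruegmann's conjecture in its bornological form; for the differentiable form see Remark \ref{dvs}. Theorem \ref{fibrecon} applies \eqref{intro2} to fibrations with arbitrary fiber.

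For a nontrivial fibration our results are local on $X$. For $n\ge2$ they describe the binary operation on cohomology, and we do not address the higher homotopy operations.

\subsection{Outline of paper}

Section \ref{s2} introduces the graded toroidal algebras and their vacuum modules. Section \ref{s3} recalls the prefactorization algebras of \cite{SWW} and defines their operator product. We prove \eqref{intro1} in Section \ref{s4} and \eqref{intro2} in Section \ref{s5}.

\section{Lie algebras and vertex algebras}\label{s2}

\subsection{Conventions}

Gradings are cohomological, and the Koszul sign rule is in force. We write $s\alpha\in L[1]$ for the shift of an element of an $L_\infty$ algebra $L$. The Chevalley--Eilenberg differential on $\Sym(L[1])$ is $d=d_1+d_2+\cdots$, with
\[
d_1(s\alpha)=-s\ell_1\alpha,\qquad d_2(s\alpha\, s\beta)=-(-1)^{|\alpha|}s\ell_2(\alpha,\beta).
\]
The other usual convention is obtained by replacing $s$ with $-s$.

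The torus $\TT=(S^1)^n$ acts on $\CC^n$, and $w_i$, $dw_i$ have as weight the $i$th unit vector. We write $W^{(\lambda)}$ for a weight space and $W^\fin=\bigoplus_\lambda W^{(\lambda)}$. Put $\|w\|=\max|w_i|$ and $D_r=\{\|w\|<r\}$. A \emph{shell} is a set $\{r<\|w\|<r'\}$. In Sections \ref{s2}--\ref{s4}, a \emph{cutoff} is a $\TT$-invariant $\chi\in C_c^\infty(\CC^n)$ equal to $1$ near $0$.

Let $\cK=H^{0,*}(\CC^n\setminus0)^\fin$. The Stein cover $\{w_i\ne0\}$ and Laurent expansion give
\[
\cK=\cK^+\oplus\cK^-,\qquad \cK^+=\CC[w_1,\dots,w_n],\qquad \cK^-=(w_1\cdots w_n)^{-1}\CC[w_1^{-1},\dots,w_n^{-1}],
\]
with $\cK^+$ in degree $0$ and $\cK^-$ in degree $n-1$. The same computation applies to any shell. Both summands are closed under products and under $\partial_i=\partial/\partial w_i$. For $n\ge2$, $\cK^-$ is an ideal of square zero. Let $\kappa_\nu$ be the monomial of weight $\nu$. We represent it by a closed form of that weight, denoted by the same letter. With $\underline 1=(1,\dots,1)$, the Bochner--Martinelli formula gives
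\begin{equation}\label{BM}
\int\db\chi\wedge\kappa_{-\nu-\underline1}\wedge\kappa_\nu\wedge d^nw\ne0 .
\end{equation}

\subsection{Central extensions}

\begin{dfn}
A \emph{coefficient system} $(A,B)$ consists of a commutative dg algebra $A$, a dg $A$-module $B$, and a derivation $\partial:A\to B$ of degree $0$ commuting with the differentials. The differentials of $A$ and $B$ are denoted $\delta$.
\end{dfn}

Any commutative algebra with its K\"ahler differentials is an example. So is the \emph{Dolbeault system} $(\Omega^{0,*}(F),\Omega^{1,*}(F))$ of a complex manifold, with $\delta=\db_F$. Here $(1,q)$-forms are regarded as $(0,q)$-forms with values in the cotangent bundle, so that $\partial$ commutes with $\delta$. The cohomology of a coefficient system is again one.

For a graded commutative algebra $P$ with commuting derivations $\partial_1,\dots,\partial_n$, put
\[
R(P)=P\otimes A,\qquad M(P)=P\otimes\Big(B\oplus\bigoplus_iA\,dw_i\Big),\qquad
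\partial(fu)=f\,\partial u+\sum_i(\partial_if)\,u\,dw_i .
\]
Fix a Lie algebra $\fg$ with an invariant symmetric form. The \emph{graded toroidal algebra} is
\begin{equation}\label{bracket}
\gh=\fg\otimes R(\cK)\oplus M(\cK)/\partial R(\cK),\qquad [Ja,J'b]=[J,J']\,ab-\langle J,J'\rangle(\partial a)b,
\end{equation}
where $J,J'\in\fg$ and the second summand is central. Since $-(\partial a)b\equiv a\,\partial b$, this is Kassel's extension when $n=1$ and $B=\Omega^1_A$. Replacing $\cK$ by $\cK^\pm$ gives subalgebras with $\gh=\gh^+\oplus\gh^-$.

\begin{lemma}\label{split}
The map $\partial:R(\cK^-)\to M(\cK^-)$ has a weight-preserving left inverse commuting with $\delta$. As a complex, each weight space of $\gh^-$ is a finite sum of shifts of $\fg\otimes A$, $A$ and $B$.
\end{lemma}

\begin{proof}
The operator $\partial_1$ is injective on $\cK^-$, so it has a homogeneous left inverse $\sigma$. Take the coefficient of $dw_1$ and apply $\sigma\otimes1$. The kernel of this map is
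\[
(\cK^-\otimes B)\oplus(\ker\sigma\otimes A\,dw_1)\oplus\bigoplus_{i\ge2}\cK^-\otimes A\,dw_i. \qedhere
\]
\end{proof}

\subsection{The vacuum module}

Let $V(A,B)=U(\gh)\otimes_{U(\gh^+)}\CC$, with vacuum $\vac$. Symmetrization is an isomorphism of complexes $\Sym(\gh^-)\to V(A,B)$, and all weights lie in $-\NN^n$.

Put $\cE=\fg\otimes A\oplus B\oplus\bigoplus_iA\,dw_i$. For $\xi=\phi x\in\gh^-$ with $\phi\in\cK^-$ and $x\in\cE$, define
\begin{equation}\label{fields}
\xi(z)_+=\sum_{k\in\NN^n}\frac{(-z)^k}{k!}\;(\partial^k\phi)x,\qquad
\xi(z)_-=-\sum_{k\in\NN^n}\frac{(\partial^k\phi)(-z)}{k!}\;w^kx .
\end{equation}
In each term the first factor lies in a copy $\cK_z$ of $\cK$ and the second lies in $\gh$. The series $\xi(z)_+$ and $-\xi(z)_-$ are the two Taylor expansions of $\phi(w-z)x$, so they respect the relations $\partial R(\cK^-)$. The \emph{state-field correspondence} of $V=V(A,B)$ is the linear map $Y:V\otimes V\to\prod_\lambda\cK_z\otimes V^{(\lambda)}$ determined by
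\begin{equation}\label{rec}
Y(\vac,z)=1,\qquad Y(\xi a,z)=\xi(z)_+Y(a,z)+(-1)^{|\xi||a|}Y(a,z)\xi(z)_-\quad(\xi\in\gh^-).
\end{equation}
The sums are finite in each weight, because the weights of $V$ lie in $-\NN^n$.

For $n=1$, \eqref{rec} is the usual vertex algebra structure on a vacuum module \cite{FBZ}, with generating fields $\sum_k(w^kx)z^{-k-1}$. For $B=\Omega^1_A$ it is the toroidal vertex algebra of \cite{SWW}. For $n\ge2$ the algebra $\gh^-$ is abelian and $(\cK^-)^2=0$, so \eqref{rec} is solved by the graded symmetric expression
\[
Y(\xi_1\cdots\xi_k\vac,z)=\prod_i\xi_i(z)_++\sum_j\pm\Big(\prod_{i\ne j}\xi_i(z)_+\Big)\xi_j(z)_- .
\]
These are the normally ordered products used in \cite{Gr}.

\begin{lemma}\label{cohV}
There is an isomorphism $V(H^*A,H^*B)\cong H^*V(A,B)$ compatible with $Y$.
\end{lemma}

\begin{proof}
The toroidal algebra of $(H^*A,H^*B)$ acts on $H^*V(A,B)$, which gives the map. It is bijective by Lemma \ref{split}, symmetrization and the algebraic K\"unneth formula. The recursion \eqref{rec} passes to cohomology.
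\end{proof}

We call a coefficient system \emph{discrete} if it carries no topology, and \emph{Fr\'echet} if $A,B$ are Fr\'echet spaces and the operations are continuous. In the Fr\'echet case, $\wh V(A,B)$ is obtained from $\bigoplus_{k,\lambda}\Sym^k(\gh^-)^{(\lambda)}$ by completing the projective tensor products of the factors $A$ and $B$ in each summand.

\section{Prefactorization algebras from holomorphic fibrations}\label{s3}

\subsection{The envelopes}

For $U\subset\CC^n$ open, put $R=R(\Omega^{0,*}_c(U))$ and $M=M(\Omega^{0,*}_c(U))$. In the Fr\'echet case these tensor products are completed, one compact support at a time. Following \cite{SWW}, define the $L_\infty$ algebra
\[
\cL(U)=\fg\otimes R\oplus M\oplus R[1].
\]
The last two summands are central and form the cone of $\partial:R\to M$. The operator $\ell_1$ combines $\db$, $\delta$ and $\partial$. The other operations are
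\begin{align*}
\ell_2(Ja,J'b)&=[J,J']\,ab+\tfrac12\langle J,J'\rangle\big(a\,\partial b-(\partial a)b\big),\\
\ell_3(Ja,J'b,J''c)&=\pm\tfrac12\langle[J,J'],J''\rangle\, abc\in R[1].
\end{align*}
The sign is the one for which $\ell_1\ell_3$ cancels the Jacobiator; it plays no role below. The constant sheaf in the central term of \cite{SWW} has no sections with compact support along $U$, and is omitted.

Let $\cC^\circ(U)=\Sym(\cL(U)[1])$ be the Chevalley--Eilenberg complex. Let $\cC(U)$ be its completion as in \cite{CG}. Its $k$th term consists of compactly supported smooth forms on $U^k$, modulo the symmetric group $\Sigma_k$, with coefficients in $k$-fold tensor products of $\fg\otimes A$, $A$ and $B$. These tensor products are algebraic for a discrete system and completed for a Fr\'echet system. The factors $\fg$ are never completed.

A chain is \emph{supported in} $K$ if its $k$th component is supported in $K^k$ for all $k$. The operations are local, so $d$ obeys the Leibniz rule on products of chains with disjoint supports. Such products make $\cC^\circ$ and $\cC$ prefactorization algebras.

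For the projection $\pi:\CC^n\times F\to\CC^n$ we use the following notation. The column $\cC^\circ$ lists the algebras of \cite{SWW}.
\[
\begin{array}{l|cc}
(A,B)&\cC^\circ&\cC\\ \hline
\text{Dolbeault, Fr\'echet}&\cF_{\fg,\pi}&\wh\cF_{\fg,\pi}\\
\text{Dolbeault, discrete}&\cG_{\fg,\pi}&\wh\cG_{\fg,\pi}\\
(\CC[F],\Omega^1_{\CC[F]}),\ F\text{ affine}&\cG^{alg}_{\fg,\pi}&\wh\cG^{alg}_{\fg,\pi}
\end{array}
\]

The space $\cC(U)$ is a union of Fr\'echet spaces, which we call \emph{pieces}. A piece is obtained by bounding $k$, fixing a compact support, and fixing finite-dimensional subspaces of $\fg$ and, in the discrete case, of $A$ and $B$. A linear map is \emph{continuous} if it maps each piece continuously into a piece. The bounded subsets of the pieces make $\cC(U)$ a complete bornological space.

The degree of a chain is the sum of its \emph{internal degree}, coming from $A$ and $B$, and its \emph{base degree}. Accordingly $d=d'+\delta$, where $d'$ raises the base degree by one and preserves the internal degree.

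\subsection{The operator product}

For each of these algebras put $V(\cC)=\bigoplus_\lambda H^*(\cC(D_r)^{(\lambda)})$. We will see that this does not depend on $r\in(0,\infty]$.

Let $S=\{2<\|z\|<3\}$. A \emph{family} is a $(0,*)$-form on $S$ with values in a piece of $\cC(\CC^n)$. Families form a complex with differential $\db_z+d$. For $a\in\cC(D_1)$, let $a(z)$ be the family obtained by substituting $w-z$ for $w$ and $d\overline w-d\overline z$ for $d\overline w$ in each of the $k$ variables. The map $a\mapsto a(z)$ is a chain map. Its function part is the translate of $a$, and its other parts are the homotopies of holomorphic translation invariance.

Choose a cutoff $\chi$ with $\supp d\chi\subset S$. By \eqref{BM}, a multiple $\sigma_\nu$ of $\db\chi\wedge\kappa_{-\nu-\underline1}\wedge d^nz$ satisfies $\int\sigma_\nu\wedge\kappa_\nu=1$. The map
\[
\Res(\omega)=\sum_\nu\kappa_\nu\int_S\sigma_\nu\wedge\omega
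\]
is a chain map, and it induces the identity of $H^{0,*}(S)^\fin=\cK_z$. For weight vectors $a,b\in\cC(D_1)$, set
\begin{equation}\label{geomY}
Y(a,z)b=\Res\big(a(z)\cdot b\big).
\end{equation}
Each coefficient is a weight vector in $\cC(\CC^n)$. So \eqref{geomY} defines an operation on $V(\cC)$, and also on the $d'$-cohomology. For $n=1$ it is the Laurent expansion of the factorization product, which is the vertex operator of \cite{CG}.

The integral in \eqref{geomY} need not exist in an uncompleted symmetric power. We will show that the inclusions of $\cG_{\fg,\pi}$ in $\cF_{\fg,\pi}$ and in $\wh\cG_{\fg,\pi}$ induce isomorphisms on $V$. To evaluate \eqref{geomY} on $V(\cF_{\fg,\pi})$ or $V(\cG_{\fg,\pi})$, one chooses representatives in $\cG_{\fg,\pi}$ and integrates in $\wh\cG_{\fg,\pi}$. The same applies to $\cC^\circ$ for any discrete system.

\section{\texorpdfstring{$X=\CC^n$}{X = Cn} and vertex algebras}\label{s4}

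\subsection{The main theorem}

\begin{theorem}\label{main}
Let $n\ge1$, and let $\fg$ be any Lie algebra with an invariant symmetric form. For all the algebras above, inclusions of polydisks centered at $0$ induce quasi-isomorphisms on weight spaces. There are the following isomorphisms, which preserve the vacuum and identify \eqref{geomY} with \eqref{rec}.
\begin{enumerate}
\item For a discrete system, $V(\cC^\circ)\cong V(\cC)\cong V(H^*A,H^*B)$.
\item For a Fr\'echet system, $Y$ extends continuously to $\wh V(A,B)$, and $V(\cC)\cong H^*\wh V(A,B)$.
\item For every complex manifold $F$,
\[
V(\cF_{\fg,\pi})\cong V(\cG_{\fg,\pi})\cong V\big(H^{0,*}(F),H^{1,*}(F)\big).
\]
If $F$ is compact, this is also $V(\wh\cF_{\fg,\pi})$. If $F$ is Stein, $V(\wh\cF_{\fg,\pi})\cong\wh V(\cO(F),\Omega^1(F))$.
\end{enumerate}
\end{theorem}

The isomorphism of \cite{SWW} is part (1) for $n=1$ and $(A,B)=(\CC[F],\Omega^1_{\CC[F]})$.

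\begin{eg}
Let $n=1$. For $F=\mathbb P^m$ the group $H^{1,1}(F)$ contributes an odd central field $\psi$, and we obtain the affine vacuum module tensored with $\Lambda(\psi,T\psi,\dots)$. For the standard Hopf surface, $H^{0,*}(F)=\Lambda(\theta)$ and $H^{1,*}(F)=0$. We obtain the vacuum module for the loop algebra of $\fg\otimes\Lambda(\theta)$, extended by one even and one odd central element.
\end{eg}

\subsubsection{Preliminary computations in Dolbeault cohomology}

For a cutoff $\chi$ and an $\cE$-valued $(0,*)$-form $\xi$ defined near $\supp d\chi$, put
\[
m_\chi(\xi)=-s(\db\chi\wedge\xi).
\]
This map has degree $0$, commutes with $\delta$, and satisfies $d'm_\chi(\xi)=m_\chi(\db\xi)$. If $\xi$ is closed and is defined near $\supp(\chi-\chi')$, then
\begin{equation}\label{move}
d'\,s\big((\chi-\chi')\xi\big)=m_\chi(\xi)-m_{\chi'}(\xi).
\end{equation}

Let $K$ be a closed polydisk centered at $0$, and let $\cC_K$ be the complex of chains supported in $K$. Let $\mathsf S$ be $\Sym(\gh^-)$, completed in the Fr\'echet case.

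\begin{prop}\label{contr}
There are continuous maps $\iota:\mathsf S^{(\lambda)}\to\cC_K^{(\lambda)}$, $\pp:\cC_K^{(\lambda)}\to\mathsf S^{(\lambda)}$ and $\hh:\cC_K^{(\lambda)}\to\cC_K^{(\lambda)}$ with
\[
d'\iota=0,\qquad\pp d'=0,\qquad\pp\iota=1,\qquad1-\iota\pp=d'\hh+\hh d'.
\]
They preserve the internal degree, commute with $\delta$ in the graded sense, and do not raise the symmetric degree. The part of $\pp$ that preserves the symmetric degree is independent of $K$, and sends $m_{\chi_1}(\xi_1)\cdots m_{\chi_k}(\xi_k)$ to $\xi_1\cdots\xi_k$ for $\xi_i\in\gh^-$.
\end{prop}

\begin{proof}
Consider first smooth forms on $\CC$ supported in $|w|\le r$. Let $\mathcal N$ be the Fr\'echet space of functions $\sum_{j\ge1}c_j(r/w)^j$ on $|w|\ge r$ with $(c_j)$ rapidly decreasing. Choose a smooth $\rho$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[r/2,\infty)$, and put
\[
\epsilon\big((r/w)^j\big)=(r/w)^j\rho\big(j(r-|w|)\big).
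\]
Each derivative of this function is bounded by a power of $j$. So $\epsilon:\mathcal N\to C^\infty(\CC)$ is a continuous, rotation-equivariant extension operator. With $Cf=\frac1{\pi w}*f$, define
\[
\pp(f\,d\overline w)=Cf|_{|w|\ge r},\qquad\iota=\db\epsilon,\qquad\hh(f\,d\overline w)=Cf-\epsilon\pp(f\,d\overline w),
\]
and let $\pp$ and $\hh$ vanish on functions. The identities $\partial_{\overline w}Cf=f=C\partial_{\overline w}f$ and Liouville's theorem show that this is a contraction of $\db$ onto $\mathcal N[-1]$. The map $\pp$ commutes with $\partial_w$ and records the moments $\int w^jf$.

Take the completed tensor product of $nk$ such contractions, tensor with the coefficients, and average over $\Sigma_k$. The weight spaces of $\mathcal N^{\wh\otimes nk}$ for the diagonal action of $\TT$ are finite-dimensional and spanned by monomials. By \eqref{BM} we may identify $(\mathcal N^{\wh\otimes n})^\fin$ with $\cK^-$ so that $\pp\,m_\chi(\phi)=\phi$. This identification commutes with $\partial_i$, since $\partial_i(\db\chi\wedge\phi)-\db\chi\wedge\partial_i\phi=\db(\partial_i\chi\,\phi)$. We have thus contracted $(\cC_K^{(\lambda)},\db)$ onto the weight $\lambda$ part of
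\begin{equation}\label{small}
\Sym\big(\fg\otimes R(\cK^-)\oplus M(\cK^-)\oplus R(\cK^-)[1]\big),
\end{equation}
completed in the Fr\'echet case.

We now use the homological perturbation lemma \cite{Cr}. Suppose a contraction satisfies $\hh^2=\hh\iota=\pp\hh=0$, which can always be arranged, and $t$ perturbs the differential with $\hh t$ locally nilpotent. The lemma gives a contraction of the perturbed complex by finite sums of composites of $\iota,\pp,\hh,t$. The new differential on the small complex is the old one plus $\sum_{j\ge0}\pm\,\pp t(\hh t)^j\iota$.

Perturb first by $\partial$, which lowers the number of factors in $R[1]$. The map $\hh$ lowers the Dolbeault degree and $\pp$ vanishes below the top degree. So $\pp$ is unchanged and \eqref{small} acquires exactly the differential $\partial$. By Lemma \ref{split} it contracts further onto $\mathsf S$.

Perturb next by $d_2+d_3$, which lowers the symmetric degree. The induced differential on $\mathsf S$ lowers the symmetric degree and raises the base degree. But $\Sym^k(\gh^-)$ has base degree $k(n-1)$, so this differential is zero. Every map used is continuous, preserves the internal degree and commutes with $\delta$.
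\end{proof}

Since $\hh$ anticommutes with $\delta$, the same maps contract $(\cC_K^{(\lambda)},d)$ onto $(\mathsf S^{(\lambda)},\delta)$. For $K\subset K'$, the map $\pp_{K'}\iota_K$ is the identity plus terms lowering the symmetric degree. So the inclusion is a quasi-isomorphism on weight spaces, for both $d'$ and $d$. Open polydisks follow by taking unions. Put
\[
H=\bigoplus_\lambda H^*\big(\cC(D_r)^{(\lambda)},d'\big).
\]
This is a complex under $\delta$, and we regard $\pp$ as a map to $H$.

\begin{lemma}\label{taylor}
Let $Q$ be a complex manifold, $D$ a polydisk centered at $0$, and $\theta\in\Omega^{0,*}(Q\times D)$ a closed form. If $\Lambda$ is a continuous linear functional vanishing on exact forms, then
\[
\Lambda(\theta)=\sum_{k\in\NN^n}\Lambda\Big(\frac{w^k}{k!}\,(\partial_w^k\theta)|_{w=0}\Big).
\]
\end{lemma}

\begin{proof}
The Fourier series $\theta=\sum_\mu\theta_\mu$ for rotations of $D$ converges in $C^\infty$, and its terms are closed. In one variable, put $t=|w|^2$. On weight $\mu\ge0$ the Dolbeault differential is $w^\mu g(t)\mapsto w^{\mu+1}g'(t)\,d\overline w$. Integration from $0$ contracts this complex onto $\CC w^\mu$. On weight $-j<0$ the differential is $\overline w^jg\mapsto\overline w^{j-1}(jg+tg')\,d\overline w$, with inverse $f\mapsto\int_0^1u^{j-1}f(ut)\,du$.

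These formulas work with parameters, so we may apply them in each variable. Hence $\theta_\mu$ is cohomologous to $w^\mu(\partial_w^\mu\theta)|_{w=0}/\mu!$ if $\mu\in\NN^n$, and is exact otherwise.
\end{proof}

\subsubsection{Constructing the isomorphism}

In this subsection and the next the system is discrete and the differential is $d'$. Let $\xi\in\cK\otimes\cE$, and let $c$ be a $\TT$-finite cocycle. Choose a cutoff equal to $1$ near a closed polydisk supporting $c$, and set
\[
\xi\cdot[c]=[m_\chi(\xi)\,c].
\]
By \eqref{move} and the Leibniz rule, this is independent of $\chi$ and of the representatives of $\xi$ and $[c]$.

\begin{lemma}\label{module}
This defines an action of $\gh$ on $H$. There is an isomorphism of dg $\gh$-modules $V(A,B)\to H$ sending $\vac$ to $[1]$.
\end{lemma}

\begin{proof}
For $a\in R(\cK)$ we have $\db\chi\wedge\partial a=\partial(\db\chi\wedge a)-\db(\partial\chi\,a)$. Both terms are boundaries of elements supported in $\supp d\chi$. So $\partial R(\cK)$ acts by zero.

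Choose cutoffs $\chi_1,\chi_2,\chi_3$, each equal to $1$ near a polydisk supporting its predecessor, with $\chi_1=1$ near a polydisk supporting $c$. Then $\psi=\chi_3-\chi_1$ equals $1$ near $\supp d\chi_2$ and vanishes near the support of $c$. We have
\[
d'\big(s(\psi\xi)\,m_{\chi_2}(\xi')\big)=\big(m_{\chi_3}(\xi)-m_{\chi_1}(\xi)\big)m_{\chi_2}(\xi')+(-1)^{|\xi|}s\ell_2(\xi,\db\chi_2\wedge\xi').
\]
If $\xi$ or $\xi'$ is central, the last term is zero. For $\xi=Ja$ and $\xi'=J'b$,
\[
\ell_2(\xi,\db\chi_2\wedge\xi')=(-1)^{|\xi|}\,\db\chi_2\wedge[\xi,\xi']+\tfrac12\langle J,J'\rangle\,\partial(a\,\db\chi_2\,b),
\]
and the second summand is a boundary supported in $\supp d\chi_2$. Multiplying by $c$ gives
\[
\xi\cdot\xi'\cdot[c]-(-1)^{|\xi||\xi'|}\xi'\cdot\xi\cdot[c]=[\xi,\xi']\cdot[c].
\]

If $\xi\in\cK^+\otimes\cE$, then $m_\chi(\xi)=d's(\chi\xi)$. So $\gh^+$ annihilates $[1]$, and we get a module map $V(A,B)\to H$ commuting with $\delta$. It sends $\xi_1\cdots\xi_k\vac$ to a product of $k$ elements $m_\chi(\xi_i)$ on nested shells. By Proposition \ref{contr} and the Poincar\'e--Birkhoff--Witt theorem, it is an isomorphism on the associated graded spaces.
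\end{proof}

\subsubsection{Comparing the operator products}

\begin{lemma}\label{ward}
The operation \eqref{geomY} on $H\cong V(A,B)$ satisfies \eqref{rec}.
\end{lemma}

\begin{proof}
Let $\pr_\lambda$ be the projection of $\cC(\CC^n)$ onto weight $\lambda$, obtained by averaging over $\TT$. For a family $c$ supported in a fixed large polydisk, put
\[
\langle c\rangle=\big(\Res\,\pp\,\pr_\lambda c\big)_\lambda .
\]
Each coefficient of $\langle c\rangle$ is continuous in $c$ and vanishes on exact families. Also $Y(a,z)b=\langle a(z)b\rangle$. Suppose that $c$ is closed and is $\TT$-finite for the simultaneous action on $z$ and $w$. Then
\begin{equation}\label{rules}
\langle\kappa(z)\,c\rangle=\kappa(z)\langle c\rangle,\qquad\langle m_\chi(\xi)\,c\rangle=\xi\cdot\langle c\rangle
\end{equation}
for $\kappa\in\cK$, $\xi\in\cK\otimes\cE$, and $\chi=1$ near a polydisk supporting $c$. The first identity holds because $\pp\pr_\lambda c$ is a closed $\TT$-finite form on $S$, whose class is computed by $\Res$. The second holds because $m_\chi(\xi)$ does not depend on $z$ and so commutes with $\Res$.

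Clearly $Y(1,z)b=b$. Let $a,b$ be cocycles of pure weight supported in a closed polydisk $K\subset D_1$. Choose a cutoff $\chi$ supported in $D_1$ and equal to $1$ near $K$, and a cutoff $\chi_\infty$ equal to $1$ near $\overline D_4$. For $\xi=\phi x\in\cK^-\otimes\cE$, let $\theta$ be the pullback of $\xi$ under $(z,w)\mapsto w-z$. It is closed where $w\ne z$. For $z\in S$, the function
\[
\psi(z,w)=\chi_\infty(w)-\chi(w-z)-\chi(w)
\]
vanishes for $w$ near $K$ and near $z+K$. Thus $s(\psi\theta)$ is a smooth family, whose support is disjoint from those of $a(z)$ and $b$. No bracket occurs in the differential of their product:
\[
(\db_z+d')\big(s(\psi\theta)\,a(z)\,b\big)=\big(m_{\chi_\infty}(\theta)-m_\chi(\xi)(z)-m_\chi(\theta)\big)\,a(z)\,b .
\]
The chain $m_\chi(\xi)a$ represents $\xi a$. Therefore
\begin{equation}\label{three}
Y(\xi a,z)b=\langle m_{\chi_\infty}(\theta)\,a(z)\,b\rangle-\langle m_\chi(\theta)\,a(z)\,b\rangle .
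\end{equation}

The first term involves only the restriction of $\theta$ to $\{\|z\|<3,\ \|w\|>4\}$. As a function of this restriction, each of its coefficients is continuous and vanishes on exact forms. Lemma \ref{taylor}, in the variable $z$, lets us replace $\theta$ by $\sum_k(-z)^k(\partial^k\phi)(w)x/k!$. By \eqref{rules} the result is $\xi(z)_+Y(a,z)b$.

The second term involves only the restriction of $\theta$ to $S\times D_1$. Lemma \ref{taylor}, in the variable $w$, lets us replace $\theta$ by $\sum_k(\partial^k\phi)(-z)\,w^kx/k!$. The chain $m_\chi(w^kx)\,b$ represents $(w^kx)\cdot b$. Moving $a(z)$ to the left and using \eqref{rules}, we get $-(-1)^{|\xi||a|}Y(a,z)\xi(z)_-b$. Substituting in \eqref{three} gives \eqref{rec}.
\end{proof}

\subsubsection{Completing the proof of Theorem \ref{main}}

In the discrete case, Lemmas \ref{module} and \ref{ward} identify the complex $H$, with its operation $Y$, with $V(A,B)$.

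In the Fr\'echet case, map the envelope of the underlying discrete system into $\cC$. The contractions are given by the same formulas, so the induced map on $H$ is the dense inclusion $\Sym(\gh^-)\subset\mathsf S$. The isomorphism of Lemma \ref{module}, precomposed with symmetrization, is $\pp$ applied to symmetrized products on nested shells. It is continuous and is the identity plus terms lowering the symmetric degree. It therefore extends to an isomorphism $\wh V(A,B)\cong H$. The operation \eqref{geomY} is continuous, so it is the continuous extension of \eqref{rec}.

In both cases $\iota$ and $\pp$ identify $V(\cC)$ with $H^*(H,\delta)$. For $a,b\in H$, the coefficients of $\Res((\iota a)(z)\,\iota b)$ are $d'$-closed, and $\pp$ sends them to their $d'$-classes. Hence the operation on $V(\cC)$ is induced by the one on $H$. This proves (2), and with Lemma \ref{cohV} it proves the second isomorphism of (1).

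Now consider $\cC^\circ$. A $\TT$-finite tensor in an algebraic tensor power $W^{\otimes k}$ lies in $(W^\fin)^{\otimes k}$. Indeed, the smallest subspace $W_0$ such that $W_0^{\otimes k}$ contains its orbit is finite-dimensional and invariant. Thus $\cC^\circ(D_r)^\fin=\Sym(\cL(D_r)^\fin[1])$.

The case $k=1$ of Proposition \ref{contr} gives $\cL(D_r)^\fin[1]\simeq(\gh^-,\delta)$. By Lemma \ref{split}, this complex is the same whether the system is regarded as discrete or as Fr\'echet. Filter by symmetric degree and apply the algebraic K\"unneth formula. We find that $\cC^\circ\to\cC$ for a discrete system, $\cG_{\fg,\pi}\to\cF_{\fg,\pi}$, and inclusions of polydisks for $\cC^\circ$ are quasi-isomorphisms on weight spaces. This proves (1) and the first assertion of (3).

If $F$ is compact, Hodge theory contracts $A$ and $B$ continuously onto finite-dimensional spaces. By Lemma \ref{split}, $V(A,B)\to\wh V(A,B)$ is then a quasi-isomorphism. For any $F$, the symmetric degree $k$ part of $\wh V(A,B)^{(\lambda)}$ is the $\Sigma_k$-coinvariants of a sum of Dolbeault complexes of vector bundles on $F^k$. If $F$ is Stein, Cartan's Theorem B reduces these to their holomorphic sections. This finishes the proof. \qed

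\section{\texorpdfstring{$X=\CC$}{X = C} and reconstruction from the vertex algebra}\label{s5}

From now on $n=1$.

\subsection{The factorization algebra of a vertex algebra}

We recall the construction of \cite[\S1.4]{B}, inserting Koszul signs when there is a cohomological grading. Let $V$ be a vertex algebra graded by conformal weight, and let $\overline V$ be the product of its weight spaces. The series $Y(a_1,z_1)\cdots Y(a_m,z_m)\vac$ converges in each weight for $|z_1|>\dots>|z_m|$. It extends to a holomorphic map $\mu(a):\Conf_m(\CC)\to\overline V$, where $\Conf_m$ denotes ordered configurations of distinct points. The \emph{expressions} on $U$ are
\[
\bE V(U)=\bigoplus_{m\ge0}\big(\cO(\Conf_m(U))'\otimes V^{\otimes m}\big)_{\Sigma_m},\qquad\ev_U(\alpha\otimes a)=\alpha(\mu(a))\in\overline V .
\]
Analytic functionals are represented by compactly supported measures. A set of them is bounded if the measures can be taken with uniformly bounded mass and a common compact support. External products make $\bE V$ a prefactorization algebra of complete bornological spaces. Then $\bF V$ is its quotient by the smallest bornologically closed ideal containing $\ker\ev_D$ for every disk $D$.

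Write $a_1(z_1)\cdots a_m(z_m)\in\bF V(U)$ for the class of the evaluation functional at $z$ tensored with $a$. On relatively compact sets this is a holomorphic function of $z$ with values in a Banach subspace, so Fubini's theorem and the residue theorem apply. For $j\in\mathbb Z$ and a small circle about $z$,
\begin{equation}\label{rel}
\vac(z)=1,\qquad(Ta)(z)=\partial_za(z),\qquad\frac1{2\pi i}\oint(w-z)^j\,b(w)a(z)\,dw=(b_{(j)}a)(z).
\end{equation}
Indeed, in each case the two sides are expressions on a small disk with the same evaluation, since $\mu(b\otimes a)(w,z)=e^{zT}Y(b,w-z)a$. The relations persist when there are further insertions outside that disk.

\subsection{The reconstruction theorems}

Let $\fl$ be a Lie conformal algebra, with products $x_{(j)}y$ for $j\ge0$, graded by conformal weights in $\NN$. It may also have an internal degree. Suppose that
\[
\fl=(\CC[T]\otimes\fe)\oplus\fz\oplus\CC\mathbf 1,
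\]
where $\fe$ is a graded subspace, and $\fz$ and $\mathbf1$ have weight $0$ and are killed by $T$. They are then central. No finiteness is assumed. For a graded commutative algebra $P$ with a derivation $\partial$, the space $(P\otimes\fl)/(\partial+T)$ is a Lie algebra with
\begin{equation}\label{lca}
[fx,gy]=\sum_{j\ge0}\pm\frac1{j!}(\partial^jf)\,g\;x_{(j)}y,
\end{equation}
where the sign is the Koszul sign. For $P=\CC[w^{\pm1}]$ we get the algebra of modes. Its vacuum module, with $w^{-1}\mathbf1$ set equal to $1$, is the enveloping vertex algebra $V(\fl)$.

Now take $P=\Omega_c^{0,*}(U)$. Let $I(\gamma)$ be the multiple of $\int\gamma\wedge dw$ for which $I(\db\chi/w)=-1$. Pass to the quotient in which coefficients of $\fz$ are replaced by their integrals $I$ over the components of $U$, and coefficients of $\mathbf1$ by their total integral. The completed Chevalley--Eilenberg complex, with $s\mathbf1$ set equal to $1$, is
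\[
\cC_\fl(U)=\kk(U)\otimes\wh\Sym\big(\Omega^{0,*}_c(U)\otimes\fe[1]\big),\qquad\kk(U)=\Sym(H_0(U)\otimes\fz).
\]
Its differential is $d=\db+d_2$, where $d_2$ lowers the number of factors from $\fe$. In this section ``symmetric degree'' for $\cC_\fl$ means that number.

Taking $\fe=\fg$ and $\fz=0$ gives the Kac--Moody factorization algebra of \cite{CG}, at a numerical level. Taking $\fe$ spanned by a Virasoro field gives the algebra of \cite{W}, at a numerical central charge. For $\fz=0$ in general, these are the envelopes of \cite{N} with the central parameter specialized.

\begin{theorem}\label{recon}
For every open $U\subset\CC$, the cohomology of $\cC_\fl(U)$ lies in base degree $0$, and is a complete bornological space $\cH(U)$. There is an isomorphism $\bF V(\fl)\cong\cH$ of prefactorization algebras of complete bornological spaces. In particular $\cC_\fl\to\cH\cong\bF V(\fl)$ is a quasi-isomorphism of prefactorization algebras.
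\end{theorem}

\begin{theorem}\label{fibrecon}
Let $(A,B)$ be a discrete coefficient system and $V=V(A,B)$. For every open $U\subset\CC$, the $d'$-cohomology of $\cC(U)$ in base degree $0$ is isomorphic to $\bF V(U)$, compatibly with $\delta$ and the structure maps. The resulting map $\cC(U)\to\bF V(U)$ is a quasi-isomorphism if $H_1(U)=0$.

This applies to $\wh\cG^{alg}_{\fg,\pi}$, and to $\wh\cG_{\fg,\pi}$ for every $F$. If $F$ is compact, then $\wh\cG_{\fg,\pi}(U)\to\wh\cF_{\fg,\pi}(U)$ is a quasi-isomorphism for all $U$.
\end{theorem}

\subsubsection{Cohomology on an arbitrary open set}

A chain $c$ of base degree $0$ and symmetric degree at most $k$ has a \emph{symbol}
\[
\sigma_k(c)\in\kk(U)\otimes\big(\cO(U^k)'\otimes\fe^{\otimes k}\big)_{\Sigma_k}.
\]
It is obtained by integrating the component $c_k$ against holomorphic functions, using $I$ in each variable.

Every compact subset of $U$ lies in a compact $K\subset U$ such that no component of $U\setminus K$ is relatively compact in $U$. We call such a set a \emph{Runge set}. By Runge's theorem \cite[\S1.3]{Ho}, a measure on $K^k$ that annihilates $\cO(U^k)$ also annihilates the functions
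\begin{equation}\label{kernel}
z\mapsto\prod_i(w_i-z_i)^{-1}\qquad(w_1,\dots,w_k\notin K).
\end{equation}

Choose $\chi_1,\dots,\chi_k\in C_c^\infty(U)$ equal to $1$ near $K$, with the sets $\supp d\chi_i$ disjoint. On forms supported in $K$ put
\[
h_i(f\,d\overline w)=\chi_i\,Cf,\qquad\Pi_i(f\,d\overline w)=-\db\chi_i\;Cf,
\]
and let both vanish on functions. Then $1-\Pi_i=\db h_i+h_i\db$. Put $\Pi=\Pi_1\otimes\dots\otimes\Pi_k$ and $h=\sum_i\Pi_1\otimes\dots\otimes\Pi_{i-1}\otimes h_i\otimes1\otimes\dots\otimes1$. On chains of symmetric degree $k$ supported in $K$, lifted to $U^k$ by symmetrization, we get
\begin{equation}\label{cauchy}
1-\Pi=\db h+h\db .
\end{equation}
The operator $\Pi$ vanishes in negative base degree. In base degree $0$, the form $\Pi c_k$ is supported in $\Conf_k(U)$ and has the same symbol as $c_k$. By \eqref{kernel} it vanishes when the symbol does.

\begin{lemma}\label{normal}
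On each piece of $\cC_\fl(U)$ there are continuous linear maps $N$ and $G$ into $\cC_\fl(U)$ such that $c=Nc+dGc$ for all cocycles $c$, and $Nc=0$ if $c$ is a coboundary or has negative base degree. A chain of base degree $0$ and symmetric degree at most $k$ is cohomologous to one of smaller symmetric degree if and only if $\sigma_k(c)=0$.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle of symmetric degree at most $k$. Then $c_k$ is $\db$-closed. By \eqref{cauchy}, $c'=c-\Pi c_k-dhc_k$ is a cocycle of smaller symmetric degree. Define inductively $Nc=\Pi c_k+Nc'$ and $Gc=hc_k+Gc'$. For $k=0$ take $N=1$ and $G=0$. In negative base degree every $\Pi$ vanishes, so $Nc=0$.

Suppose that $c=db$ has base degree $0$, and $b$ has symmetric degree $j>k$. Then $b_j$ is $\db$-closed, and we may replace $b$ by $b-dhb_j$, for a suitable Runge set. Repeating this, we may assume $j\le k$. Then $c_k=\db b_k$ has zero symbol by Stokes' theorem. So $\Pi c_k=0$ and $c'$ is a coboundary, whence $Nc=0$ by induction. The last assertion follows from the same two computations.
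\end{proof}

Thus there is no cohomology in negative base degree. In base degree $0$, the coboundaries in each piece form the closed subspace $\ker N$. So $\cH(U)$ is complete.

\subsubsection{Constructing the map}

\begin{lemma}\label{locall}
The weight spaces of $\cH$ on a disk centered at $0$, with the operation \eqref{geomY}, form the vertex algebra $V(\fl)$.
\end{lemma}

\begin{proof}
For $\fz=0$ this is Nishinaka's theorem, specialized as above. The proof in Section \ref{s4} gives the general case, as follows. Give $x\in\fl$ of conformal weight $\Delta$ the $\TT$-weight $1-\Delta$. In Proposition \ref{contr} omit the perturbation by $\partial$; the target is then $\Sym(\fz\oplus\cK^-\otimes\fe)$. The mode $m_\chi((\partial+T)fx)=s(\db\partial_w\chi\;fx)$ is a boundary, and $m_\chi(w^{-1}\mathbf1)=1$.

In Lemma \ref{module} the bracket enters only through $[\psi\xi,\db\chi_2\wedge\xi']=(-1)^{|\xi|}\db\chi_2\wedge[\xi,\xi']$. This holds by \eqref{lca}, where the derivatives fall on the first argument. The proof of Lemma \ref{ward} does not use the bracket.
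\end{proof}

Put $V=V(\fl)$. Each $a\in V$ has representatives with arbitrarily small support. Translating and multiplying them, we obtain classes
\[
[a_1(z_1)\cdots a_m(z_m)]\in\cH(U),\qquad z\in\Conf_m(U).
\]
On a relatively compact subset of $\Conf_m(U)$, these form a smooth map to the quotient of one piece by $\ker N$. This map is holomorphic. Indeed, the families $a_i(z_i)$ are closed for $\db_z+d$, so $\db_z$ of their function part is a coboundary.

We may therefore integrate these classes against a compactly supported measure. The manifold $\Conf_m(U)$ is Stein, so by the Oka--Weil theorem the integral depends only on the analytic functional defined by the measure. This gives a bounded map of prefactorization algebras $\Phi:\bE V\to\cH$.

\begin{lemma}\label{disks}
For every disk $D$ we have $\ker\Phi_D=\ker\ev_D$. Hence $\Phi$ descends to $\bF V$.
\end{lemma}

\begin{proof}
Let $\langle c\rangle\in\overline V$ be the collection of the classes of $\pr_\lambda c$. We claim that
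\begin{equation}\label{corr}
\langle a_1(z_1)\cdots a_m(z_m)\rangle=\mu(a)(z).
\end{equation}
For $a,b\in V$ of pure weight, each component of $\langle a(z)b\rangle$ is holomorphic on $\CC^\times$ and homogeneous under rotations. It is thus a monomial, and $\langle a(z)b\rangle=Y(a,z)b$ by Lemma \ref{locall}.

If $c$ is supported in $\{|w|<|z|\}$, its Fourier series $\sum_\lambda\pr_\lambda c$ converges in a piece supported in that disk. Continuity of $\pp$ gives $\langle a(z)c\rangle=Y(a,z)\langle c\rangle$, with convergence in each weight. Induction proves \eqref{corr} for $|z_1|>\dots>|z_m|>0$, and analytic continuation proves it everywhere.

So $\ev_D=\langle\Phi_D(\cdot)\rangle$, and it remains to show that $\langle\cdot\rangle$ is injective on $\cH(D)$. By Lemma \ref{normal}, a nonzero class has a representative $c$ with nonzero symbol. Polynomials are dense in $\cO(D^k)$, so some $\pr_\lambda c$ has nonzero symbol. That component is not a coboundary, again by Lemma \ref{normal}.

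Finally, $\ker\Phi$ is an ideal, and it is closed because $\cH$ is complete.
\end{proof}

\subsubsection{Proof of Theorem \ref{recon}}

By \eqref{rel}, an insertion $u(z)$ with $u\in\fz$ does not depend on $z$. It may be moved to any unoccupied point of the same component of $U$. Products $\zeta$ of such insertions are therefore indexed by $\kk(U)$. We always place them outside the compact sets under consideration.

For $\mathbf e=e_1\otimes\dots\otimes e_k\in\fe^{\otimes k}$, write $\mathbf e(z)=e_1(z_1)\cdots e_k(z_k)$. The vector $e\in\fe\subset V$ is represented by $m_\chi(e/w)$, whose symbol is evaluation at $0$ tensored with $e$. So for a compactly supported measure $\nu$ on $\Conf_k(U)$,
\begin{equation}\label{symb}
\sigma_k\Big(\Phi\Big(\zeta\int\mathbf e(z)\,d\nu(z)\Big)\Big)=\zeta\otimes\nu|_{\cO(U^k)}\otimes\mathbf e .
\end{equation}

\emph{Surjectivity.} Let $c$ range over a piece of base degree $0$ and symmetric degree at most $k$. Regard $\Pi c_k$ as a vector-valued measure on a fixed compact subset of $\Conf_k(U)$. It defines an expression $x(c)$, continuous and linear in $c$. Fixing small representatives of the generators, we obtain a representative $c'$ of $\Phi(x(c))$ which is also continuous and linear in $c$.

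By \eqref{symb}, $c-c'$ has zero symbol. By \eqref{cauchy}, $c-c'-dh(c-c')_k$ has smaller symmetric degree. Induction on $k$ shows that every bounded subset of $\cH(U)$ is the image of a bounded subset of $\bE V(U)$.

\emph{Injectivity.} Let $W_k\subset\bF V(U)$ be spanned by the elements $\zeta\int\mathbf e(z)\,d\nu$ with $\mathbf e\in\fe^{\otimes j}$ and $j\le k$. Put $W_{-1}=0$. A derivative of an analytic functional is again one. So by \eqref{rel}, $W_k$ contains the integrals of all products of at most $k$ insertions from $\fl$.

Every vector of $V$ is a sum of vectors obtained from $\vac$ by negative modes of $\fe$ and $\fz$. By \eqref{rel}, its insertion is a sum of iterated integrals of such generators over small nested circles. The radii can be chosen uniformly on a compact subset of $\Conf_m(U)$. Hence $\bF V(U)=\bigcup_kW_k$. It suffices to show that $W_k\cap\ker\Phi\subset W_{k-1}$.

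Let $x\in W_k\cap\ker\Phi$. Modulo $W_{k-1}$, write
\[
x=\sum_{\alpha,\beta}\zeta_\alpha\int\mathbf e_\beta(z)\,d\nu_{\alpha\beta},
\]
where $\zeta_\alpha$ and $\mathbf e_\beta$ run through bases of $\kk(U)$ and $\fe^{\otimes k}$, and each $\sum_\beta\nu_{\alpha\beta}\otimes\mathbf e_\beta$ is $\Sigma_k$-invariant. By \eqref{symb} and Lemma \ref{normal}, every $\nu_{\alpha\beta}$ annihilates $\cO(U^k)$. For $k=0$ this says $x=0$. For $k\ge1$ we must show that $\zeta\int\mathbf e(z)\,d\nu\in W_{k-1}$ whenever $\nu$ annihilates $\cO(U^k)$. The factor $\zeta$ is a spectator, and we omit it.

Choose a Runge set $K$ with $\supp\nu\subset K^k$, and smoothly bounded open sets $K\subset U_k\Subset\dots\Subset U_1\Subset U$. For $z\in K^k$ put
\[
\Psi(z)=\oint_{\partial U_1}\cdots\oint_{\partial U_k}e_1(w_1)\cdots e_k(w_k)\prod_i\frac{dw_i}{2\pi i\,(w_i-z_i)} .
\]
By Fubini's theorem and \eqref{kernel}, $\int\Psi\,d\nu=0$.

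For $z\in K^k\cap\Conf_k(U)$, compute $\Psi(z)$ by residues, starting with $w_k$. When we reach $w_i$, the insertions inside $U_i$ are vectors of $\fl$ placed at some of the points $z_{i+1},\dots,z_k$. The residue at $w_i=z_i$ inserts $e_i(z_i)$. By \eqref{rel}, the residue at an insertion $a(z_l)$ replaces it by
\[
\sum_{j\ge0}\frac{(-1)^j}{(z_l-z_i)^{j+1}}\,\big((e_i)_{(j)}a\big)(z_l),
\]
up to a Koszul sign. This sum is finite, and $(e_i)_{(j)}a\in\fl$. Thus $\Psi(z)-\mathbf e(z)$ is a finite sum of products of fewer than $k$ insertions from $\fl$, with coefficients holomorphic on $\Conf_k(U)$. Integrating against $\nu$ gives $\int\mathbf e(z)\,d\nu\in W_{k-1}$.

So $\Phi:\bF V(U)\to\cH(U)$ is a bounded bijection under which bounded sets lift. It is an isomorphism. \qed

\begin{rmk}\label{dvs}
Bruegmann poses his conjecture in two forms: as a bornological isomorphism with the zeroth cohomology, and as a quasi-isomorphism of differentiable complexes. Theorem \ref{recon} is the first. It also gives the second, if a smooth family in $\bF V(U)$ means one that is locally smooth with values in a Banach subspace. Indeed, the map $N$ of Lemma \ref{normal} lifts such a family locally to a smooth family of chains, and $G$ supplies smooth primitives. We make no claim for other notions of smooth family in $\bF V(U)$.
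\end{rmk}

\subsubsection{Proof of Theorem \ref{fibrecon}}

Ignore $\delta$ for the moment. Let $\fl=\gh^-\oplus\CC\mathbf1$, with $T=-\partial_w$, and write $x$ for $w^{-1}x$. The nonzero products of generators are
\[
(Ju)_{(0)}(J'v)=[J,J']uv-\langle J,J'\rangle(\partial u)v,\qquad(Ju)_{(1)}(J'v)=-\langle J,J'\rangle\,uv\,dw .
\]
Then \eqref{lca} reproduces \eqref{bracket}, and $V(\fl)=V$. Choose graded complements $A=A_0\oplus A'$ and $B=\partial A'\oplus B'$, where $A_0=\ker\partial$. The relation $\partial u=T(u\,dw)$ shows that $\fl$ has the required form, with
\[
\fe=\fg\otimes A\oplus A'dw\oplus B',\qquad\fz=A_0\,dw .
\]

For the linear part of $d'$, the complex $\cL(U)[1]$ is the direct sum of three complexes:
\begin{itemize}
\item $\Omega_c^{0,*}(U)\otimes\fe[1]$;
\item the de Rham complex $\Omega_c^*(U)[2]\otimes A_0$;
\item the contractible cone formed by $\Omega^{0,*}_c(U)\otimes A'$ and its image under $\partial$.
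\end{itemize}
Discard the third, and integrate the second over the components of $U$. This kills $\ell_3$ and carries $\ell_2$ to \eqref{lca}. We obtain a map of prefactorization algebras $(\cC,d')\to\cC_\fl$, which sends modes to modes and has a continuous linear section on each $U$.

The complex $\Omega_c^*(U)[2]$ is continuously homotopy equivalent to $H_0(U)\oplus H_1(U)[1]$. This is the \v Cech--de Rham argument for a good cover, whose homotopies are given by partitions of unity and fiber integration \cite{BT}. Filter by the total number of factors. Up to homotopy, the associated graded of $\cC(U)$ is that of $\cC_\fl(U)$ tensored with $\Sym(H_1(U)\otimes A_0[1])$. So the kernel of $\cC(U)\to\cC_\fl(U)$ has cohomology only in negative base degrees, and none if $H_1(U)=0$.

Theorem \ref{recon} now identifies $H^0(\cC(U),d')$ with $\bF V(U)$. The identification is given by insertions of vectors of $V$, so it commutes with $\delta$.

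Suppose $H_1(U)=0$. The subcomplex $\cC_{\le k}(U)$ with at most $k$ factors has base degrees in $[-2k,0]$. By the filtration just used and \eqref{cauchy}, it has $d'$-cohomology only in base degree $0$. So its projection to $H^0(\cC_{\le k}(U),d')$ is a quasi-isomorphism for $d$. Passing to the limit in $k$ gives the second assertion.

Finally let $F$ be compact. Filter $\wh\cG_{\fg,\pi}(U)$ and $\wh\cF_{\fg,\pi}(U)$ by symmetric degree, and then filter each symmetric power by base degree. The remaining differential is $\delta$. The Hodge contractions of $A$ and $B$ contract both sides onto the same complex, which proves the last assertion. \qed

\begin{rmk}
The condition $H_1(U)=0$ in Theorem \ref{fibrecon} cannot be dropped. When $\fg=0$ and $F$ is a point, $\cC(U)\simeq\Sym(H_0(U)\oplus H_1(U)[1])$, whereas $\bF V(U)$ lies in degree $0$. The extra classes come from the de Rham complex in the center, and they are absent from $\cC_\fl$.
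\end{rmk}

\end{document}
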